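\documentclass{amsart}

\usepackage{amssymb}
\usepackage{bbm}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\one}{\mathbbm{1}}
\allowdisplaybreaks

\begin{document}

\title{Weighted Bergman projections on trees without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chalmoukis and Monti proved that, on a radial tree in which every vertex branches, the harmonic Bergman projection of a radial weight is of weak type $(1,1)$ and bounded on $L^p$, $1<p<\infty$. We prove these bounds with no symmetry of the tree or of the weight, and for the modulus of the Bergman kernel. It suffices that the non-branching paths of the tree have bounded length and that the weight has the mean value property at the root. The condition on the tree is necessary, the condition on the weight cannot be dropped, and the growth of the norm in $p$ is optimal. We also characterize boundedness by conditions of Dostani\'c type, for radial weights on all radial trees and for all doubling weights.
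\end{abstract}

\maketitle

\section{Introduction}

Harmonic Bergman spaces on trees are discrete relatives of the Bergman spaces of the unit disc. Their theory has so far relied on radial symmetry, which provides an explicit orthogonal basis. The aim of this article is to find out what that symmetry is needed for.

Let $X$ be a locally finite tree with root $o$ and distance $d$. We write $|x|=d(o,x)$ and $S_n=\{x:|x|=n\}$. We denote by $v^-$ the predecessor of $v\ne o$, by $s(v)$ the set of sons of $v$, and we put $q(v)=\#s(v)$. We always assume $q\geq1$. The notation $v\leq x$ means that $v$ lies on the geodesic from $o$ to $x$, and $x\wedge y$ is the last common ancestor of $x$ and $y$. The tent and the pruned tent at $v$ are $T_v=\{x:x\geq v\}$ and $U_v=T_v\setminus\{v\}$. The tree is radial if $q(v)$ depends only on $|v|$. For $N\geq1$ we consider the condition
\begin{equation}\tag{$B_N$}\label{BN}
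\text{among any $N$ consecutive vertices of a ray from $o$, one has $q\geq2$.}
\end{equation}
Thus $(B_1)$ means $q\geq2$.

A weight is a strictly positive summable function $\omega$ on $X$, which we also regard as a measure. Let $\Delta h(v)=\sum_{u\sim v}(h(u)-h(v))$, and let $A^2_\omega$ be the space of $h\in L^2(\omega)$ with $\Delta h=0$. The orthogonal projection $P_\omega$ onto $A^2_\omega$ has a real symmetric kernel $K_\omega$. We also consider
\[
|P_\omega|f(x)=\sum_{y\in X}|K_\omega(x,y)|f(y)\omega(y).
\]

These spaces were introduced in \cite{CCPS}. For the measures $\mu_\alpha(x)=\prod_{v<x}q(v)^{-\alpha}$, $\alpha>1$, the boundedness of the projection was proved on homogeneous trees in \cite{DMV} and on radial trees in \cite{CDMRV}. It was refined in \cite{CMR}, where radiality is described as seemingly close to optimal. Non-radial trees appear in \cite{OS,CMR}, but for a first order notion of harmonicity which involves only the sons of a vertex. For $\Delta$, the most general result known to us is the following.

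\begin{thm}[Chalmoukis and Monti \cite{CM}]\label{thm:CM}
If $X$ is radial, $q\geq2$ and $\omega$ is radial, then $P_\omega$ is of weak type $(1,1)$ and bounded on $L^p(\omega)$ for $1<p<\infty$.
\end{thm}

The unit disc behaves differently. There, for a radial weight and $p\neq2$, Dostani\'c \cite{Do} found that $\sup_n\|z^n\|_p\|z^n\|_{p'}/\|z^n\|_2^2<\infty$ is necessary for boundedness. By work of Pel\'aez and R\"atty\"a \cite{PR} and of Li and Wang \cite{LW}, this condition is also sufficient, and it is equivalent to upper doubling. The modulus of the kernel requires lower doubling as well. The reason for the discrepancy with Theorem \ref{thm:CM} is left open in \cite{CM}.

We borrow a notion from the disc \cite{HJS} and call $\omega$ \emph{reproducing} if
\[
\int h\,d\omega=\omega(X)h(o),\qquad h\in A^2_\omega .
\]
Equivalently, $K_\omega(\cdot,o)$ is constant. Every tree carries many such weights. Let $\nu_n$ be the distribution of the first visit to $S_n$ of the simple random walk started at $o$. Since $\int h\,d\nu_n=h(o)$ for harmonic $h$, each weight
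\begin{equation}\label{eq:hr}
\omega=\sum_{n\geq0}c_n\nu_n,\qquad c_n>0,\quad\sum_nc_n<\infty,
\end{equation}
is reproducing. On a radial tree these are exactly the radial weights. Exit distributions from arbitrary finite sets can be used in the same way, and give non-radial examples on radial trees too. Our main result is the following.

\begin{thm}\label{thm:main}
Let $X$ satisfy \eqref{BN}. Let $\omega$ be a reproducing weight or, more generally, a weight with $\sup_xK_\omega(x,o)\leq L\inf_xK_\omega(x,o)$. Then
\[
\big\||P_\omega|\big\|_{L^1(\omega)\to L^{1,\infty}(\omega)}\leq C,\qquad
\big\||P_\omega|\big\|_{L^p(\omega)\to L^p(\omega)}\leq Cpp',\quad 1<p<\infty,
\]
where $C$ depends only on $N$ and $L$.
\end{thm}

The conclusion is stronger than that of Theorem \ref{thm:CM} even in the radial case. The positive projection $P^+_\omega$ of \cite{CM,CMR} is a larger operator than $|P_\omega|$, because the kernel is split into pieces before moduli are taken. It is bounded only for lower doubling weights \cite{CM}, whereas $|P_\omega|$ needs no such assumption.

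The geometric hypothesis in Theorem \ref{thm:main} is exactly the right one.

\begin{thm}\label{thm:chains}
Suppose that $X$ has a vertex with $q\geq2$ and that \eqref{BN} fails for every $N$. Then there is a weight of the form \eqref{eq:hr} such that $P_\omega$ is unbounded on $L^p(\omega)$ for every $p\neq2$.
\end{thm}

One might hope that $q\geq2$ makes $P_\omega$ bounded for all weights. This is false, and neither radiality assumption in Theorem \ref{thm:CM} can simply be deleted.

\begin{thm}\label{thm:examples}
In {\rm(a)} and {\rm(b)} let $X$ be homogeneous of degree $q+1\geq3$.
\begin{enumerate}
\item[(a)] There is a weight such that $P_\omega$ is unbounded on $L^p(\omega)$ for every $p\ne2$.
\item[(b)] For each $p\neq2$ there is a weight $\omega\asymp\mu_2$ such that $P_\omega$ is unbounded on $L^p(\omega)$.
\item[(c)] There is a tree with $2\leq q(v)\leq3$ on which $\omega(x)=4^{-|x|}$ is a weight and $P_\omega$ is unbounded on $L^p(\omega)$ for all large $p$.
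\item[(d)] If $q(v)=2$ for all $v$ and $\omega(x)=4^{-|x|}$, then $\|P_\omega\|_{L^p(\omega)\to L^p(\omega)}\geq c\,pp'$ with $c>0$ absolute.
\end{enumerate}
\end{thm}

Outside the scope of Theorem \ref{thm:main}, Dostani\'c's condition reappears. On a radial tree put
\[
t_n=\sum_{k=1}^n\frac1{\#S_k},\qquad \varphi_k(x)=(t_{|x|}-t_{k-1})_+,\quad k\geq1 .
\]
If $\omega$ is radial and $\varphi_1\notin L^2(\omega)$, then $A^2_\omega$ contains only constants (see Section \ref{sec:dost}). The remaining case has a complete answer.

\begin{thm}\label{thm:radial}
Let $X$ be any radial tree, $\omega$ a radial weight with $\varphi_1\in L^2(\omega)$, and $p\in(1,\infty)\setminus\{2\}$. Each of $P_\omega$ and $|P_\omega|$ is bounded on $L^p(\omega)$ if and only if
\begin{equation}\label{eq:Drad}
\sup\bigg\{\frac{\|\varphi_k\|_p\|\varphi_k\|_{p'}}{\|\varphi_k\|_2^2}:\ q\geq2\text{ on }S_{k-1}\bigg\}<\infty .
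\end{equation}
\end{thm}

This accounts for the discrepancy mentioned above. The functions $\varphi_k$ play the role of $|z|^n$. When $q\geq2$, each of them varies by a factor of at most $2$ on its support, so \eqref{eq:Drad} holds for every weight. In general \eqref{eq:Drad} depends on $p$, unlike its counterpart in the disc. For $X=\mathbb Z$ and $\omega(x)=(1+|x|)^{-p_0-1}$ with $p_0>2$, it holds exactly when $p_0'<p<p_0$.

Our last result assumes neither symmetry nor a mean value property. It applies, for instance, to all weights comparable to $\mu_\alpha$ on trees of bounded degree with $q\geq2$.

\begin{thm}\label{thm:doubling}
Let $q\geq2$ and suppose that $\omega(T_{v^-})\leq C\omega(v)$ for all $v\neq o$. For $1<p<\infty$, each of $P_\omega$ and $|P_\omega|$ is bounded on $L^p(\omega)$ if and only if
\begin{equation}\label{eq:Dker}
\sup_{z\in X}\frac{\|K_\omega(\cdot,z)\|_p\|K_\omega(\cdot,z)\|_{p'}}{\|K_\omega(\cdot,z)\|_2^2}<\infty .
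\end{equation}
These exponents $p$ form an open interval containing $2$.
\end{thm}

We do not obtain a criterion that covers every weight on every tree.

The proof of Theorem \ref{thm:main} starts from an orthogonal decomposition modelled on the radial one of \cite{CDMRV,CM}, with solutions of an extremal problem in place of the radial profiles. The main step is to show that the variances of these extremal functions form a Carleson sequence. We then run a standard stopping time argument \cite{Le,CDO} on tents and pruned tents, the family of sets used in \cite{CMR}.

Section \ref{sec:dec} contains the decomposition, Section \ref{sec:ker} the kernel estimates and Section \ref{sec:sparse} the proof of Theorem \ref{thm:main}. Theorems \ref{thm:chains} and \ref{thm:examples} are proved in Section \ref{sec:ex}, and Theorems \ref{thm:radial} and \ref{thm:doubling} in Section \ref{sec:dost}.

Norms, integrals and averages $\langle f\rangle_Q$ refer to $\omega$ unless another measure is indicated. We put $M_v=\omega(T_v)$ and $(f\otimes g)(x,y)=f(x)g(y)$. The symbols $\lesssim$ and $\asymp$ have their usual meaning. Since $K_\omega$ is symmetric, boundedness on $L^p$ and on $L^{p'}$ are equivalent.

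\section{Bergman projections on general trees}\label{sec:dec}

To handle non-constant $K_\omega(\cdot,o)$ we allow resistances $r_v\geq1$ on the edges $\{v^-,v\}$. Put $\partial h(v)=(h(v)-h(v^-))/r_v$ and $\partial h(o)=0$. We call $h$ harmonic at $v$ if
\[
\partial h(v)=\sum_{u\in s(v)}\partial h(u).
\]
For $r\equiv1$ this means $\Delta h(v)=0$. In Sections \ref{sec:dec}--\ref{sec:sparse}, the space $A^2_\omega$ and the word reproducing refer to this notion of harmonicity.

For $v\neq o$ let $\mathcal H_v$ be the space of $h\in L^2(\omega)$ which vanish off $T_v$ and are harmonic at every vertex of $T_v$. Its subspace $\mathcal H^0_v=\{h\in\mathcal H_v:h(v)=0\}$ is contained in $A^2_\omega$. Splitting a unit current equally at each vertex produces the function
\[
g_v(x)=\sum_{v\leq u\leq x}r_u\prod_{v\leq w<u}\frac1{q(w)},
\]
which vanishes off $T_v$, is harmonic on $T_v$ and has $\partial g_v(v)=1$. In this section we assume that $\omega$ is reproducing and that $g_v\in L^2(\omega)$ for all $v\ne o$.

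Let $G_v$ be the element of least norm in $\{h\in\mathcal H_v:\partial h(v)=1\}$. It is real, and $\mathcal H_v=\mathbb CG_v\oplus\mathcal H_v^0$ orthogonally. Put $\rho_v=\|G_v\|_2^2$. For $v\in X$ and $u\in s(v)$ define
\[
\frac1{\sigma_v}=\sum_{w\in s(v)}\frac1{\rho_w},\qquad \pi_u=\frac{\sigma_v}{\rho_u},\qquad H_v=\sum_{w\in s(v)}\pi_wG_w .
\]
Then $\sum_{u\in s(v)}\pi_u=1$ and $\|H_v\|_2^2=\sigma_v$. We also set
\[
\mathcal W_v=\Big\{\sum_{u\in s(v)}c_uG_u:\sum_{u\in s(v)}c_u=0\Big\}\subseteq A^2_\omega .
\]

\begin{lem}\label{lem:G}
The integral $\int G_u\,d\omega$ is the same for all sons $u$ of a given vertex. Moreover, for $v\neq o$,
\begin{equation}\label{eq:rec}
G_v=r_v\one_{T_v}+H_v .
\end{equation}
\end{lem}

\begin{proof}
If $u,u'$ are siblings, then $G_u-G_{u'}$ belongs to $A^2_\omega$ and vanishes at $o$, so its integral is zero.

The right side of \eqref{eq:rec} belongs to $\mathcal H_v$ and takes the value $r_v$ at $v$. It remains to see that it is orthogonal to each $h\in\mathcal H_v^0$. We have $\int h\,d\omega=0$ because $\omega$ is reproducing. Also $h=\sum_{u\in s(v)}(c_uG_u+h_u)$ with $h_u\in\mathcal H^0_u$ and $\sum c_u=0$. Hence $\langle h,H_v\rangle=\sigma_v\sum c_u=0$.
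\end{proof}

Iterating \eqref{eq:rec} gives
\begin{equation}\label{eq:G}
G_v(x)=\sum_{v\leq u\leq x}r_u\pi_{v,u},\qquad\text{where}\quad\pi_{v,u}=\prod_{v<w\leq u}\pi_w .
\end{equation}
In particular $G_v\geq1$ on $T_v$.

\begin{prop}\label{prop:dec}
We have the orthogonal decomposition $A^2_\omega=\mathbb C\one_X\oplus\bigoplus_{v\in X}\mathcal W_v$, and
\begin{equation}\label{eq:K}
K_\omega=\frac1{\omega(X)}+\sum_{v\in X}\bigg(\sum_{u\in s(v)}\frac{G_u\otimes G_u}{\rho_u}-\frac{H_v\otimes H_v}{\sigma_v}\bigg).
\end{equation}
In particular, if $x\leq y$, then
\begin{equation}\label{eq:Kpos}
K_\omega(x,y)=\frac1{\omega(X)}+\sum_{o<u\leq x}(1-\pi_u)\frac{G_u(x)G_u(y)}{\rho_u}.
\end{equation}
\end{prop}

\begin{proof}
Each $\mathcal W_v$ is orthogonal to the constants by Lemma \ref{lem:G}. If $u\in s(v)$ and $w\in T_u$, then $\mathcal W_w\subseteq\mathcal H_u^0$, so $\mathcal W_w\perp\mathcal W_v$. Incomparable vertices give disjoint supports.

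Let $h\in A^2_\omega$ be orthogonal to all these spaces. Then $h(o)=0$. Suppose that $h(v)=\partial h(v)=0$. For $u\in s(v)$ we can write $h\one_{T_u}=c_uG_u+h_u$, with $h_u\in\mathcal H_u^0$ and $c_u=\partial h(u)$, and we have $\sum c_u=0$. Pairing $h$ with $\sum c_uG_u$ gives $\sum|c_u|^2\rho_u=0$, so $h(u)=\partial h(u)=0$. By induction $h=0$.

The function $H_v$ spans the orthogonal complement of $\mathcal W_v$ in the span of the $G_u$, $u\in s(v)$. This proves \eqref{eq:K}, where only the vertices $v\leq x\wedge y$ contribute at a point $(x,y)$. Formula \eqref{eq:Kpos} follows because $H_{u^-}=\pi_uG_u$ on $T_u$ and $H_x(x)=0$.
\end{proof}

\section{Kernel estimates}\label{sec:ker}

We now assume that \eqref{BN} holds, that $1\leq r_v\leq\Lambda$ and that $\omega$ is reproducing. Constants depend only on $N$ and $\Lambda$.

Since $g_v\leq2N\Lambda$, Section \ref{sec:dec} applies, and
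\[
M_v\leq\int G_v\,d\omega\leq\rho_v\leq\|g_v\|_2^2\lesssim M_v .
\]
By Lemma \ref{lem:G}, siblings therefore have comparable values of $\rho$. So $\pi_u$ is bounded away from $1$ whenever $u$ has a sibling. By \eqref{BN} there is $\theta=\theta(N,\Lambda)\in(0,1)$ with
\begin{equation}\label{eq:decay}
\pi_{v,u}\lesssim\theta^{d(v,u)},
\end{equation}
and \eqref{eq:G} shows that $G_v\asymp1$ on $T_v$.

It is convenient to renormalize. For $v\ne o$ put $\lambda_v=\rho_v/\int G_v\,d\omega\asymp1$ and $\xi_v=G_v/\lambda_v$, and put $\xi_o=\one_X$. For every $v$ define $\zeta_v=\sum_{u\in s(v)}\xi_u$ and
\[
W_v=\int\xi_v\,d\omega=\|\xi_v\|_2^2,\qquad Z_v=\sum_{u\in s(v)}W_u=\int\zeta_v\,d\omega=\|\zeta_v\|_2^2 .
\]
The functions $\xi_v$ and $\zeta_v$ are uniformly bounded, $W_v\asymp M_v$ and $Z_v\asymp\omega(U_v)$. The Cauchy--Schwarz inequality gives $W_v\leq M_v$, hence also $Z_v\leq M_v$. By Lemma \ref{lem:G}, the number $\ell_v=\pi_u\lambda_u\lesssim1$ does not depend on $u\in s(v)$, and $H_v=\ell_v\zeta_v$. Regrouping \eqref{eq:K} we obtain
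\begin{equation}\label{eq:kappa}
K_\omega=\sum_{v\in X}\kappa_v,\qquad \kappa_v=\frac{\xi_v\otimes\xi_v}{W_v}-\frac{\zeta_v\otimes\zeta_v}{Z_v}.
\end{equation}

The size of $\kappa_v$ is governed by the normalized variance of $H_v$ on $T_v$,
\[
\alpha_v=1-\frac{Z_v}{M_v}=1-\frac{\big(\int H_v\,d\omega\big)^2}{M_v\|H_v\|_2^2}\in[0,1].
\]

\begin{lem}\label{lem:carl}
For every $v\in X$ we have $W_v-Z_v\asymp\alpha_vM_v$, $0\leq M_v-W_v\leq\alpha_vM_v$ and
\begin{equation}\label{eq:carl}
\sum_{u\in T_v}\alpha_uM_u\lesssim M_v .
\end{equation}
\end{lem}

\begin{proof}
For $v=o$ the first two claims follow from $W_o=M_o$. Let $v\neq o$. By \eqref{eq:rec}, $G_v$ and $H_v$ differ by a constant on $T_v$, so they have the same variance there:
\[
\rho_v\Big(1-\frac{W_v}{M_v}\Big)=\sigma_v\alpha_v .
\]
Hence
\[
M_v-W_v=\frac{\sigma_v}{\rho_v}\alpha_vM_v,\qquad W_v-Z_v=\Big(1-\frac{\sigma_v}{\rho_v}\Big)\alpha_vM_v .
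\]
Since $H_v\geq0$, \eqref{eq:rec} gives $\rho_v-\sigma_v\geq M_v\gtrsim\rho_v$. This proves the first two claims. Finally, the terms $W_u-Z_u=W_u-\sum_{w\in s(u)}W_w$ telescope, so their sum over $u\in T_v$ is at most $W_v\leq M_v$.
\end{proof}

For $x\in T_v$ put
\[
\varepsilon_v(x)=\theta^{d(v,x)}+\sum_{v\leq u\leq x}\theta^{d(v,u)}\alpha_u .
\]

\begin{lem}\label{lem:kappa}
The kernel $\kappa_v$ is supported in $T_v\times T_v$, where it satisfies
\[
|\kappa_v(x,y)|\lesssim\frac{\varepsilon_v(x)+\varepsilon_v(y)}{M_v}+\frac{\alpha_v}{\omega(U_v)}\one_{U_v}(x)\one_{U_v}(y).
\]
\end{lem}

\begin{proof}
We first claim that
\begin{equation}\label{eq:flat}
|1-\xi_v|+|1-\zeta_v|\lesssim\varepsilon_v\quad\text{on }T_v .
\end{equation}
For $v\neq o$ let $Y_v=\lambda_v(1-\xi_v)$ on $T_v$. By \eqref{eq:rec},
\[
Y_v=\delta_v+\ell_v(1-\zeta_v),\qquad\text{where }\delta_v=\lambda_v-r_v-\ell_v .
\]
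Integration over $T_v$ gives $\lambda_v(M_v-W_v)=(\delta_v+\ell_v\alpha_v)M_v$. Thus $|\delta_v|\lesssim\alpha_v$ by Lemma \ref{lem:carl}. On $T_u$, $u\in s(v)$, the same identity reads $Y_v=\delta_v+\pi_uY_u$. Iterating along the geodesic to $x$, and using $|Y_x(x)|\lesssim1$, we find
\[
|Y_v(x)|\lesssim\pi_{v,x}+\sum_{v\leq u<x}\pi_{v,u}\alpha_u .
\]
With \eqref{eq:decay} this proves the claim for $\xi_v$, the case $v=o$ being trivial. The claim for $\zeta_v$ follows: on $T_u$ we have $\zeta_v=\xi_u$ and $\varepsilon_u\leq\varepsilon_v/\theta$, while $\varepsilon_v(v)\geq1$.

Now write
\[
\kappa_v=\frac{\xi_v\otimes\xi_v-\zeta_v\otimes\zeta_v}{W_v}-\frac{W_v-Z_v}{W_vZ_v}\,\zeta_v\otimes\zeta_v .
\]
Apply \eqref{eq:flat} to the first term and Lemma \ref{lem:carl} to the second.
\end{proof}

\section{Sparse domination and the proof of Theorem \ref{thm:main}}\label{sec:sparse}

Let $\mathcal Q$ be the nested family of all tents and pruned tents. A subfamily $\mathcal S$ is sparse if there are pairwise disjoint sets $E_Q\subseteq Q$, $Q\in\mathcal S$, with $\omega(E_Q)\geq\omega(Q)/2$.

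\begin{prop}\label{prop:sparse}
Under the assumptions of Section \ref{sec:ker}, for all non-negative $f,g\in L^1(\omega)$ there is a sparse family $\mathcal S\subseteq\mathcal Q$ such that
\[
\int g\,|P_\omega|f\,d\omega\lesssim\sum_{Q\in\mathcal S}\langle f\rangle_Q\langle g\rangle_Q\,\omega(Q).
\]
\end{prop}

\begin{proof}
Put $X$ in $\mathcal S$. Given $Q\in\mathcal S$, add the maximal $R\in\mathcal Q$, $R\subseteq Q$, for which $\langle f\rangle_R>4\langle f\rangle_Q$ or $\langle g\rangle_R>4\langle g\rangle_Q$. Their total measure is at most $\omega(Q)/2$, so $\mathcal S$ is sparse. Let $\mathcal Q(Q)$ consist of the $R\in\mathcal Q$ for which $Q$ is the smallest member of $\mathcal S$ containing $R$. For these $R$ we have $\langle f\rangle_R\leq4\langle f\rangle_Q$ and $\langle g\rangle_R\leq4\langle g\rangle_Q$.

By \eqref{eq:kappa}, Lemma \ref{lem:kappa} and the symmetry between $f$ and $g$, it suffices to bound
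\[
\mathrm I=\sum_v\alpha_v\omega(U_v)\langle f\rangle_{U_v}\langle g\rangle_{U_v},\qquad
\mathrm{II}=\sum_v\langle f\rangle_{T_v}\int_{T_v}\varepsilon_vg\,d\omega .
\]
Each $Q\in\mathcal Q$ is a disjoint union of tents, so \eqref{eq:carl} gives $\sum_{T_v\subseteq Q}\alpha_vM_v\lesssim\omega(Q)$. If $U_v\subseteq Q$, then $T_v\subseteq Q$ or $U_v=Q$. Hence the terms of $\mathrm I$ with $U_v\in\mathcal Q(Q)$ contribute at most a constant times $\langle f\rangle_Q\langle g\rangle_Q\omega(Q)$.

For $\mathrm{II}$, fix $x\in Q$. The vertices $v\leq x$ with $T_v\in\mathcal Q(Q)$ form a geodesic segment $J$. If $J$ is not empty, let $v_1$ be its last vertex. In $\sum_{v\in J}\varepsilon_v(x)$ the coefficient of $\alpha_u$ is $O(1)$ when $u\in J$, and $O(\theta^{d(v_1,u)})$ when $v_1<u\leq x$. As $\alpha_u\leq1$, we get
\[
\sum_{v\in J}\varepsilon_v(x)\lesssim1+\sum_{u\in J}\alpha_u .
\]
Therefore the terms of $\mathrm{II}$ with $T_v\in\mathcal Q(Q)$ contribute at most a constant times
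\[
\langle f\rangle_Q\bigg(\int_Qg\,d\omega+\sum_{T_u\in\mathcal Q(Q)}\alpha_uM_u\langle g\rangle_{T_u}\bigg)\lesssim\langle f\rangle_Q\langle g\rangle_Q\,\omega(Q).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first prove the two bounds under the assumptions of Section \ref{sec:ker}. The maximal operator $\mathcal M$ of the nested family $\mathcal Q$ has weak $(1,1)$ norm at most $1$ and $L^p$ norm at most $p'$, by Doob's inequalities. The sum in Proposition \ref{prop:sparse} is at most
\[
2\int\mathcal Mf\,\mathcal Mg\,d\omega\leq2pp'\|f\|_p\|g\|_{p'},
\]
which gives the strong bound.

For the weak bound let $f\geq0$ and $s>0$, and suppose that $E=\{|P_\omega|f>s\}$ is not empty. Put $\tau=2\|f\|_1/\omega(E)$ and let $g$ be the indicator of $E\cap\{\mathcal Mf\leq\tau\}$. This set has measure at least $\omega(E)/2$, and every $Q$ which meets it has $\langle f\rangle_Q\leq\tau$. Since $\|\min(\mathcal Mf,\tau)\|_2^2\leq2\tau\|f\|_1$, we obtain
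\[
s\,\omega(E)\lesssim\int\min(\mathcal Mf,\tau)\,\mathcal Mg\,d\omega\lesssim(\tau\|f\|_1)^{1/2}\omega(E)^{1/2}\lesssim\|f\|_1 .
\]

Now let $\omega$ be as in the theorem, with $r\equiv1$. We apply Doob's transform with the harmonic function $F=K_\omega(\cdot,o)/\sup K_\omega(\cdot,o)$, which takes values in $[1/L,1]$. For every function $h$,
\[
\sum_{u\sim v}F(u)F(v)\Big(\frac{h(u)}{F(u)}-\frac{h(v)}{F(v)}\Big)=F(v)\Delta h(v).
\]
Hence $h\mapsto h/F$ maps $A^2_\omega$ unitarily onto the Bergman space of the weight $\widetilde\omega=F^2\omega$ and the resistances $\widetilde r_v=(F(v)F(v^-))^{-1}\in[1,L^2]$. The kernel $\widetilde K$ of this space satisfies $K_\omega=(F\otimes F)\widetilde K$. In particular $\widetilde K(\cdot,o)$ is constant, so the first part of the proof applies with $\Lambda=L^2$. Since $|K_\omega|\leq|\widetilde K|$ and $\widetilde\omega\leq\omega\leq L^2\widetilde\omega$, the theorem follows.
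\end{proof}

\section{Counterexamples and sharpness}\label{sec:ex}

From now on $r\equiv1$. By duality it suffices to consider $p\geq2$.

\begin{proof}[Proof of Theorem \ref{thm:chains}]
Call a \emph{chain} a descending path $v_1,\dots,v_R$ in which $u=v_1$ has a sibling $u'$ and $q(v_i)=1$ for $i<R$. We allow $R=\infty$. By hypothesis there are arbitrarily long chains.

Fix a chain, let $n_0=|u|-1$, and let $\omega$ be as in \eqref{eq:hr}. We have $g_u(v_i)=i$, and $0\leq g_{u'}\leq i$ on $S_{n_0+i}$. The function $g_u-g_{u'}$ is harmonic and vanishes at $o$, so $\int g_{u'}\,d\nu_{n_0+i}=i\,\nu_{n_0+i}(v_i)$ for $i\leq R$. It follows that
\begin{equation}\label{eq:chain}
\|g_u\|_2^2+\|g_{u'}\|_2^2\leq2\sum_{i\leq R}i^2\omega(v_i)+\sum_{n>n_0+R}n^2c_n .
\end{equation}

Suppose first that there is an infinite chain. Choose the $c_n$ so that $\omega(v_i)=i^{-3}\log^{-2}(i+1)$. The walk started at $u$ reaches $v_i$ before $u^-$ with probability $1/i$. Thus $\nu_{n_0+i}(v_i)\gtrsim1/i$ and $\sum c_n<\infty$. By \eqref{eq:chain}, $g_u-g_{u'}\in A^2_\omega$, and this function separates $v_1$ from $v_2$. So $h=K_\omega(\cdot,v_2)-K_\omega(\cdot,v_1)$ satisfies $h(v_2)-h(v_1)=\|h\|_2^2>0$. Being harmonic, $h$ is affine along the chain, and hence $h\notin L^p(\omega)$ for $p>2$. But $h$ is the projection of a finitely supported function.

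If there is no infinite chain, we can select chains with $R\to\infty$ which occupy disjoint ranges of levels. In each range fix the ratios of the $c_n$ by
\[
\omega(v_i)=R^{-3}\omega(v_1)\quad(1<i<R),\qquad\omega(v_R)=R^{-2}\omega(v_1).
\]
Each range still has a free common factor. Choose these factors and the remaining $c_n$ successively, so small that the last sum in \eqref{eq:chain} is at most $\omega(v_1)$ for every selected chain. Then $\sum n^2c_n<\infty$, so Section \ref{sec:dec} applies, and $\rho_u+\rho_{u'}\leq7\omega(v_1)$. All terms in \eqref{eq:Kpos} are non-negative, $G_u(v_R)=R$, and $1-\pi_u\geq\rho_u/(\rho_u+\rho_{u'})$. Hence $K_\omega(v_1,v_R)\geq R/(7\omega(v_1))$. Testing on $\one_{\{v_1\}}$ gives, for $p>2$,
\[
\|P_\omega\|_{L^p\to L^p}\geq K_\omega(v_1,v_R)\,\omega(v_R)^{1/p}\omega(v_1)^{1/p'}\geq\tfrac17R^{1-2/p}\longrightarrow\infty .\qedhere
\]
\end{proof}

Parts (b) and (c) of Theorem \ref{thm:examples} rest on Green's identity in the following form.

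\begin{lem}\label{lem:green}
Let $X$ have bounded degree and let $F\in A^2_\omega$ be positive. Suppose that $\Delta\psi=F\omega$ outside a finite set and that $|\psi(u)|\lesssim F(v)\omega(v)$ whenever $d(u,v)\leq1$. If $F\notin L^p(\omega)$, then $P_\omega$ is unbounded on $L^p(\omega)$.
\end{lem}

\begin{proof}
For $h\in A^2_\omega$ we have $\sum|h|F\omega<\infty$. So Fubini's theorem gives $\sum h\,\Delta\psi=\sum\psi\,\Delta h=0$. Thus $F$ is the projection of the finitely supported function $F-\Delta\psi/\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}]
Fix a ray $\gamma_0=o,\gamma_1,\dots$. In (a)--(c), $k$ denotes the distance of $x$ from the ray and $n=|x|-k$.

(a) The function $F(x)=1+q^{n-k}$ is harmonic. Let $\omega_0(x)=q^{-|x|}(1+|x|)^{-2}$ and $\omega=\omega_0/F$. Averaging over spheres gives $\|F\|_2^2=\int F\,d\omega_0=2\omega_0(X)<\infty$. For $h\in A^2_\omega$ it gives $\langle h,F\rangle=\int h\,d\omega_0=\omega_0(X)h(o)$. So $F$ is a multiple of $K_\omega(\cdot,o)$. On the other hand, for every $p>2$,
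\[
\|F\|_p^p\geq\sum_nq^{(p-2)n}(1+n)^{-2}=\infty .
\]

(b) Let $p>2$ and $\beta=q^{2/p}\in(1,q)$. Put
\begin{equation}\label{eq:F}
F(x)=\beta^n\big(a_n+(1-a_n)q^{-k}\big),
\end{equation}
where $a_0=(q-\beta)/(q-1)$ and $a_n=q(q+q^{-1}-\beta-\beta^{-1})/(q-1)^2$ for $n\geq1$. Direct substitution shows that $F$ is harmonic, and $F\asymp\beta^n$. Let $b=\beta q^{-2}<1/q$ and
\[
\psi(x)=b^n\phi(k),\qquad\phi(k)=(1-\epsilon)\frac{(q^{-k}-q^{-R})_+}{1-q^{-R}}+\epsilon q^{-2k},
\]
with $R\in\mathbb N$ and $0<\epsilon<1$. Off the ray, the first summand contributes a non-negative amount to $\Delta\psi$, and only at $k=R$. The second contributes $\epsilon(q-1)(q-q^{-1})b^nq^{-2k}$. On the ray, for $n\geq1$,
\[
b^{-n}\Delta\psi(\gamma_n)=b+b^{-1}+(q-1)\phi(1)-(q+1).
\]
As $R\to\infty$ and $\epsilon\to0$ this tends to $b+b^{-1}-q-q^{-1}>0$. So we can fix $R$ and $\epsilon$ with $\Delta\psi\asymp\psi\asymp\beta^nq^{-2|x|}$ away from $o$. Put $\omega=\Delta\psi/F$ away from $o$, and $\omega(o)=1$. Then $\omega\asymp q^{-2|x|}\asymp\mu_2$. Since $\beta^2<q^2=\beta^p$, we have $F\in L^2(\omega)\setminus L^p(\omega)$, and Lemma \ref{lem:green} applies.

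(c) Give two sons to each $\gamma_n$ and three sons to every other vertex. Then $\omega=4^{-|x|}$ is summable. For $1\leq\beta\leq3/2$ define $F$ by \eqref{eq:F} with $q=3$, where now
\[
a_0=1-\tfrac32(\beta-1),\qquad a_n=1-\tfrac32(\beta+\beta^{-1}-2)\quad(n\geq1).
\]
Again $F$ is harmonic and $F\asymp\beta^n$, so $F\in L^2(\omega)$. Put
\[
\psi(x)=(\beta/4)^n\phi_n(k),\qquad\phi_n(k)=\tfrac43a_n4^{-k}+\tfrac4{33}(1-a_n)12^{-k}.
\]
Then $\Delta\psi=F\omega$ off the ray. At $\gamma_n$, $n\geq2$, the same equation reads
\[
(\beta/4+4/\beta-3)\phi_1(0)+\phi_1(1)=1 .
\]
The left side equals $2$ at $\beta=1$, and $\frac1{24}\cdot\frac{34}{33}+\frac14+\frac1{396}<1$ at $\beta=3/2$. So there is a solution $\beta\in(1,3/2)$. Lemma \ref{lem:green} applies whenever $\beta^p\geq4$.

(d) Here $G_v=g_v\leq2$ and $M_v=2\omega(v)$, so $\rho_v\leq8\omega(v)$. Let $\gamma_k'$ be the sibling of $\gamma_k$ and $f_k=\one_{\{\gamma_k\}}-\one_{\{\gamma_k'\}}$. By symmetry, $f_k$ is orthogonal to every summand in Proposition \ref{prop:dec} except $\mathcal W_{\gamma_{k-1}}$. Hence
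\[
P_\omega f_k=\frac{\omega(\gamma_k)}{\rho_{\gamma_k}}\big(G_{\gamma_k}-G_{\gamma_k'}\big).
\]
Take $n=\lfloor p\rfloor$ and $f=f_1+\dots+f_n$. Then $|f|\leq1$ and $P_\omega f(\gamma_n)\geq n/8$. Since $\omega(X)=2$, we get $\|f\|_p\leq2$ and $\|P_\omega f\|_p\geq4^{-n/p}n/8\geq p/64$.
\end{proof}

\section{Dostani\'c conditions}\label{sec:dost}

\subsection{Radial trees}

Let $X$ and $\omega$ be radial. Suppose that $h\in A^2_\omega$ is not constant, and let $u$ be a vertex of least level $k$ with $h(u)\neq h(o)$. The average of $h$ over $T_u\cap S_n$ is $h(o)+c(t_n-t_{k-1})$ with $c\ne0$, so $\varphi_1\in L^2(\omega)$. We assume this from now on. Section \ref{sec:dec} then applies. By symmetry $\pi_u=1/q(u^-)$, so $G_u=g_u=\#S_k\,\varphi_k\one_{T_u}$ for $u\in S_k$.

We regard radial functions, among them $t$, as functions on $\mathbb N_0$ with the measure $\mu(n)=\omega(S_n)$. Let $k_1<k_2<\cdots$ be the indices occurring in \eqref{eq:Drad}, and put $k_0=0$. Define
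\[
a_i=t_{k_i-1},\quad\phi_i=(t-a_i)_+\quad(i\geq1),\qquad\phi_0=1,\qquad\Pi_i=\frac{\phi_i\otimes\phi_i}{\|\phi_i\|_2^2}.
\]
If the sequence is finite, we set $\Pi_i=0$ after its last term.

\begin{lem}\label{lem:V}
If $p>2$ and \eqref{eq:Drad} holds, then the kernel $V=\sum_{i\geq0}|\Pi_i-\Pi_{i+1}|$ defines a bounded operator on $L^p(\mu)$.
\end{lem}

\begin{proof}
Constants may depend on $p$ and on the supremum in \eqref{eq:Drad}. We write $\widehat\mu(s)=\mu\{t\geq s\}$.

\emph{Step 1: scales.} For $i\geq1$ let $m_i$ be the least median of $t$ for the measure $\phi_i^2\mu$, and let $s_i=m_i-a_i>0$. The quotient $\phi_{i+1}/\phi_i$ is non-decreasing on $\{t>a_i\}$, so $m_i\leq m_{i+1}$. Integrating over $\{t\geq m_i\}$ for $r=p$, and over $\{t\leq m_i\}$ for $r=p'$, we obtain
\[
\|\phi_i\|_r^r\geq\tfrac12s_i^{r-2}\|\phi_i\|_2^2 .
\]
By \eqref{eq:Drad}, both inequalities can be reversed up to a constant. Moreover
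\[
s_i^2\widehat\mu(m_i)\leq\|\phi_i\|_2^2\leq2\widehat\mu(m_i)^{1-2/p}\|\phi_i\|_p^2 .
\]
Together these estimates give $\|\phi_i\|_r^r\asymp s_i^r\widehat\mu(m_i)$ for $r\in\{p',2,p\}$.

\emph{Step 2: blocks.} Let $I_1,I_2,\dots$ be the non-empty sets of the form $\{i:2^{-l-1}<\widehat\mu(m_i)\leq2^{-l}\}$, $l\in\mathbb Z$, in their natural order. They are finite intervals. Put $b_j=\max_{i\in I_j}m_i$ and $w_j=\widehat\mu(b_j)$, so that $w_{j+2}\leq w_j/2$. For $i\in I_j$ we have $(b_j-a_i)^2w_j\leq\|\phi_i\|_2^2$, and hence $b_j-a_i\asymp s_i$. Thus $\eta_i=\phi_i/(b_j-a_i)$ satisfies
\begin{equation}\label{eq:eta}
\|\eta_i\|_r^r\asymp w_j,\qquad i\in I_j,\quad r\in\{p',2,p\}.
\end{equation}
At each point, $\eta_i$ is monotone in $i\in I_j$: it decreases where $t\leq b_j$ and increases where $t\geq b_j$. Let $\Xi_j$ be the sum of the first and the last $\eta_i$ of the block. Then $\Xi_j$ bounds both the size and the variation of $\eta_i$ over $I_j$. The variation of $\|\eta_i\|_2^2$ over $I_j$ is at most $\|\Xi_j\|_2^2\lesssim w_j$. Since $\Pi_i=\eta_i\otimes\eta_i/\|\eta_i\|_2^2$, we conclude that
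\begin{equation}\label{eq:Vbound}
V\lesssim\Pi_0+\sum_j\frac{\Xi_j\otimes\Xi_j}{w_j}.
\end{equation}

\emph{Step 3: localization.} Let $J_l=\{b_l\leq t<b_{l+1}\}$, where $b_0=-\infty$, and $b_{l+1}=+\infty$ if $I_l$ is the last block. We claim that for some $\vartheta<1$
\begin{equation}\label{eq:loc}
\int_{J_l}\eta_i^r\,d\mu\lesssim\vartheta^{|l-j|}w_j,\qquad i\in I_j,\quad r\in\{p,p'\}.
\end{equation}

For $l\geq j$ put $\tau_l=\int_{\{t\geq b_l\}}\phi_i^p\,d\mu$. If $i'$ is the last index of $I_l$, then $\phi_i\leq(b_l-a_i)\eta_{i'}$ on $\{t\geq b_l\}$. So, as long as $I_{l+2}$ exists,
\[
\tau_l\lesssim(b_l-a_i)^pw_l\leq2(b_l-a_i)^p(w_l-w_{l+2})\leq2(\tau_l-\tau_{l+2}).
\]
Therefore $\tau_l$ decays geometrically, which proves \eqref{eq:loc} for $l\geq j$ and $r=p$. The case $r=p'$ follows because $\eta_i\geq1$ on $\{t\geq b_j\}$.

For $l<j$ it suffices, by \eqref{eq:eta}, to show that $a_i<b_l$ implies $j-l\lesssim1$. Assume $a_i<b_l$, and take $l\leq j'<j$ and $i'\in I_{j'}$. By \eqref{eq:eta},
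\begin{align*}
(b_{j'}-a_i)^{p'}w_{j'}&\leq\|\phi_i\|_{p'}^{p'}\lesssim(b_j-a_i)^{p'}w_j,\\
(b_j-a_i)^pw_j&\leq\|\phi_{i'}\|_p^p\lesssim(b_{j'}-a_{i'})^pw_{j'} .
\end{align*}
Hence $b_{j'}-a_i\lesssim(w_j/w_{j'})^{1/p'-1/p}(b_{j'}-a_{i'})$. So there is a constant $n_1$ such that $j'=j-n_1$ forces $b_{j'}-a_i\leq\frac12(b_{j'}-a_{i'})$. If $j-l\geq n_1$, make this choice of $j'$. Then $\eta_{i'}\geq1/2$ on $\{t\geq b_l\}$, so $w_l\lesssim w_{j'}$ and $j'-l\lesssim1$. This proves the claim.

\emph{Step 4: conclusion.} Let $Sc=\sum_jc_j\Xi_j$. The sets $J_l$ are disjoint, so for $r\in\{p,p'\}$ the estimate \eqref{eq:loc} gives
\[
\|Sc\|_r\leq\sum_{m\in\mathbb Z}\Big\|\sum_jc_j\Xi_j\one_{J_{j+m}}\Big\|_r\lesssim\Big(\sum_j|c_j|^rw_j\Big)^{1/r}.
\]
Thus $S:\ell^r(w)\to L^r(\mu)$ is bounded for both exponents. The sum in \eqref{eq:Vbound} is the kernel of $SS^*$, which is therefore bounded on $L^p(\mu)$.
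\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:radial}]
We may assume $p>2$. Let $u,u'\in S_{k_i}$ be siblings, and let $\psi$ be a finitely supported function on $\{n\geq k_i\}$. Proposition \ref{prop:dec} and symmetry give
\[
P_\omega\big(\psi(\one_{T_u}-\one_{T_{u'}})\big)=(\Pi_i\psi)(\one_{T_u}-\one_{T_{u'}}).
\]
The norm of $\Pi_i$ on $L^p(\mu)$ is the quotient in \eqref{eq:Drad}. So the boundedness of $P_\omega$ implies \eqref{eq:Drad}.

It remains to show that \eqref{eq:Drad} implies the boundedness of $|P_\omega|$. Let $e_k(x,y)=\#S_k$ if $|x\wedge y|\geq k$, and $e_k(x,y)=0$ otherwise. The vertices of $S_{k_i-1}$ contribute $\Pi_i(e_{k_i}-e_{k_i-1})$ to \eqref{eq:K}, and vertices with one son contribute nothing. On the support of $\Pi_i$ we have $e_{k_i-1}=e_{k_{i-1}}$, since no branching occurs between these two levels. Summation by parts yields
\[
K_\omega(x,y)=\sum_{i\geq0}(\Pi_i-\Pi_{i+1})(|x|,|y|)\,e_{k_i}(x,y).
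\]

Give the space of rays $\gamma=(\gamma_n)$ from $o$ its uniform probability measure. For $f\geq0$ put $f_m(\gamma)=f(\gamma_m)$, and let $f_m^*$ be the martingale maximal function of $f_m$. If $k\leq\min(n,m)$, then $\sum_{y\in S_m}e_k(\gamma_n,y)f(y)\omega(y)$ equals $\mu(m)$ times the conditional expectation of $f_m$ given $\gamma_k$. Otherwise this sum vanishes. Hence
\[
|P_\omega|f(\gamma_n)\leq\sum_mV(n,m)f_m^*(\gamma)\mu(m).
\]
Lemma \ref{lem:V}, applied for each $\gamma$, and Doob's inequality now give
\[
\big\||P_\omega|f\big\|_p^p\lesssim\sum_m\mu(m)\int(f_m^*)^p\,d\gamma\lesssim\sum_m\mu(m)\int f_m^p\,d\gamma=\|f\|_p^p .\qedhere
\]
\end{proof}

\subsection{Doubling weights}

\begin{proof}[Proof of Theorem \ref{thm:doubling}]
Write $K=K_\omega$; constants may depend on $\omega$ and $p$. The hypothesis implies that the degree is bounded and that $\omega(u)\asymp\omega(v)$ for $u\sim v$.

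\emph{Step 1: factorization of the kernel.} Let $e=\{v^-,v\}$ be an edge and $v'$ a sibling of $v$. The harmonic function $g_v-g_{v'}$ equals $0$ at $v^-$ and $1$ at $v$. The analogous function for $v^-$, or the constant $1$ if $v^-=o$, equals $1$ at $v^-$. Both are bounded by $2$ and have squared norm $\lesssim\omega(v)$. So any data $c\in\mathbb C^2$ on $e$ are attained by some $h\in A^2_\omega$ with $\|h\|_2^2\lesssim|c|^2\omega(v)$. It follows that $\Gamma=(K(a,b))_{a,b\in e}$ is invertible with $\|\Gamma^{-1}\|\lesssim\omega(v)$. Since $K(z,z)\leq1/\omega(z)$ always holds, we also get $K(z,z)\asymp1/\omega(z)$.

If a function in $A^2_\omega$ vanishes on $e$, then its parts on the two sides of $e$ are both harmonic. So the reproducing kernel of the subspace of these functions vanishes at pairs $x,y$ separated by $e$. That is, for such pairs,
\begin{equation}\label{eq:markov}
K(x,y)=\sum_{a,b\in e}K(x,a)(\Gamma^{-1})_{ab}K(b,y).
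\end{equation}
Let $K^\sharp(x,y)$ be the maximum of $|K(x',y')|$ over $d(x,x')\leq1$ and $d(y,y')\leq1$. For $z$ on the geodesic from $x$ to $y$ we have
\begin{equation}\label{eq:sub}
K^\sharp(x,y)\lesssim K^\sharp(x,z)\,\omega(z)\,K^\sharp(z,y).
\end{equation}
Indeed, if $z\in\{x,y\}$ or $x'=y'=z$, the required bound follows from $K(z,z)\omega(z)\gtrsim1$. In all other cases the geodesic from $x'$ to $y'$ has an edge containing $z$, and we use \eqref{eq:markov}.

\emph{Step 2: necessity.} We have $\|K(\cdot,z)\|_2^2\asymp1/\omega(z)$, and $\|K(\cdot,z)\|_r\gtrsim\omega(z)^{-1/r'}$ for every $r$. So \eqref{eq:Dker} is equivalent to
\begin{equation}\label{eq:test}
\|K(\cdot,z)\|_r\lesssim\omega(z)^{-1/r'},\qquad z\in X,\quad r\in\{p,p'\}.
\end{equation}
If $P_\omega$ is bounded on $L^p(\omega)$, this follows by testing on $\one_{\{z\}}$.

\emph{Step 3: sufficiency.} Assume \eqref{eq:test}, which then holds for $K^\sharp$ too, and fix $r\in\{p,p'\}$. We argue as in the Datko--Pazy theorem on exponential stability \cite{Pa}. Put
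\[
A_n(z)=\omega(z)^{r-1}\sum_{x\in T_z,\ d(x,z)=n}K^\sharp(x,z)^r\omega(x),\qquad A_n^*=\sup_zA_n(z).
\]
Then $\sum_nA_n(z)\lesssim1$, and \eqref{eq:sub} gives $A_n(z)\lesssim A_k(z)A^*_{n-k}$ for $0\leq k\leq n$. Summing over $k$ shows that $A_n^*\lesssim1/(n+1)$. Since also $A^*_{n+k}\lesssim A^*_nA^*_k$, the sequence $A^*_n$ decays exponentially.

Define $D_nf(x)=K^\sharp(x,z)f(z)\omega(z)$, where $z$ is the $n$-th predecessor of $x$, and $D_nf(x)=0$ if $|x|<n$. The norm of $D_n$ on $L^r(\omega)$ is $(A_n^*)^{1/r}$. Therefore $D=\sum_nD_n$ is bounded on $L^p(\omega)$ and on $L^{p'}(\omega)$. By \eqref{eq:sub} with $z=x\wedge y$, the kernel $|K|$ is at most a constant times the kernel of $DD^*$. So $|P_\omega|$ is bounded on $L^p(\omega)$.

Finally, $K^\sharp(x,z)\lesssim(\omega(x)\omega(z))^{-1/2}$. Hence the norms of $D_n$ on $L^1$ and $L^\infty$ grow at most exponentially in $n$. By interpolation, the exponential decay persists for exponents close to $p$ and to $p'$. Thus the set of admissible exponents is open. It is an interval by interpolation, and it contains $2$.
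\end{proof}

\section{Use of Artificial Intelligence}

The new results and the text of this article were produced by an AI model, Claude. The proofs have not been independently refereed.

\end{document}
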